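\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\dz{\mathcal{D}}
\def\dzp{\mathcal{D}^\perp}
\def\wv{\mathcal{W}}
\def\fv{\mathcal{F}}
\def\hm{\widehat M}
\def\hg{\hat g}
\def\uu{\mathfrak{u}}
\def\kk{\mathfrak{k}}
\def\aff{\mathrm{Aff}}

\begin{document}
\title{Compact quotients of rank-two ECS model manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50}

\begin{abstract}
An ECS manifold is a pseudo-Riemannian manifold with nonzero parallel Weyl
tensor which is not locally symmetric. Its rank, $1$ or $2$, is the dimension
of its Olszak distribution $\dz$. Every rank-two ECS manifold is locally
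isometric to a model manifold fibred over a surface. We consider compact
quotients of these models in which $\dzp$ has a compact leaf with finite
holonomy, as it does whenever the model is generic. If this leaf has a
virtually solvable fundamental group, we prove that the quotient is aspherical,
has a virtually polycyclic fundamental group, and is finitely covered by a
bundle over the two-torus. The solvability hypothesis is a case of Auslander's
conjecture. It holds automatically for metrics of index at most three and in
dimensions up to eight. Spherical and hyperbolic bases are both excluded by a
construction of geodesic vector fields which works for any null parallel
distribution whose orthogonal leaves are the orbits of a free nilpotent group
action by isometries.
\end{abstract}

\maketitle

\renewcommand{\thetheorem}{\Alph{theorem}}
\section*{Introduction}
A pseudo-Riemannian manifold of dimension $n\ge4$ is called an \emph{ECS
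manifold} if its Weyl tensor is parallel and nonzero while its curvature tensor
is not parallel. Such a manifold carries a canonical null parallel distribution
$\dz$, found by Olszak \cite{olszak}. The dimension of $\dz$, which is $1$ or
$2$, is the \emph{rank} of the manifold. Derdzinski and Roter determined the
local structure in both cases \cite{dr-flat,dr-local}.

Much is known about the topology of compact ECS manifolds of rank one. They
exist in all dimensions $n\ge5$, see \cite{dr-compact,dt-new}. Derdzinski and
Terek showed in \cite{dt-top} that, apart from the locally homogeneous case,
the leaves of $\dzp$ in such a manifold, or in a two-fold covering of it, are
the fibres of a bundle over the circle. They analyzed the generic compact
quotients of rank-one model manifolds in \cite{dt-dil}, and proved in
\cite{dt-met} that every generic compact rank-one ECS manifold is such a
quotient. For a survey, see \cite{terek}.

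Compact examples of rank two appear in \cite{dt-hom}, but we know of no
published counterpart of these structure theorems for rank two. Here $\dzp$ has
codimension two, and so its leaves, when compact, are parametrized by a surface.
The local theory requires only that this surface have a projectively flat
connection with a parallel area form, which every closed orientable surface
does. Spherical and hyperbolic bases are thus natural candidates for compact
ECS manifolds that are not aspherical or do not fibre over the circle.

We show that, for quotients of the rank-two model manifolds described in
Section~\ref{mo}, neither kind of base can occur unless Auslander's conjecture
is false. That conjecture \cite{auslander} asserts that compact complete flat
affine manifolds have virtually solvable fundamental groups, and a compact leaf
of $\dzp$ in a quotient of a model is such a manifold. Our main result is proved
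in Section~\ref{pa}.

\begin{theorem}\label{main}
Let $M$ be a compact isometric quotient of a rank-two ECS model manifold of
dimension $n$. Suppose that $\dzp$ has a compact leaf with finite holonomy and
a virtually solvable fundamental group. Then, in some finite covering of $M$,
the leaves of $\dzp$ are the fibres of a bundle over the torus $T^2$.

In particular, this covering fibres over the circle, $\pi_1M$ is virtually
polycyclic, and the universal covering of $M$ is diffeomorphic to $\R^n$.
\end{theorem}

Holonomy is meant here in the sense of foliations. The obstruction behind
Theorem~\ref{main} does not involve the Weyl tensor, and is established in
Section~\ref{pb} in the following general form. A vector field $w$ is
\emph{geodesic} for a connection $D$ if $D_ww=0$.

\begin{theorem}\label{geod}
Let $U$ be a connected nilpotent Lie group, $\Sigma$ a manifold, and $g$ a
pseudo-Riemannian metric on $U\times\Sigma$ invariant under left translations
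by $U$. Suppose that the $U$-orbits are the leaves of $\dzp$ for a nonzero null
parallel distribution $\dz$. Then the Levi-Civita connection projects onto a
torsion-free connection $D$ on $\Sigma$, and there is a nonzero
finite-dimensional vector space of $D$-geodesic vector fields on $\Sigma$ which
is invariant under all isometries of $g$ normalizing $U$.
\end{theorem}

We call a rank-two model \emph{generic} if it admits a mapping into $\R^2$ which
is invariant under all isometries and has rank two at some point. This is so, for
instance, when two scalar invariants of the projected connection are independent
somewhere. In the generic case a compact leaf with finite holonomy always exists
(Lemma~\ref{sard}). A theorem of Tomanov then gives an unconditional statement.
The \emph{index} of a metric of signature $(p,q)$ is $\min(p,q)$.

\begin{corollary}\label{low}
The conclusions of Theorem~\ref{main} hold for every compact isometric quotient
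of a generic rank-two ECS model manifold which has index at most $3$ or dimension
at most $8$.
\end{corollary}

These results stop short of showing that every compact ECS manifold is finitely
covered by a bundle over the circle. We have not removed the solvability
hypothesis in arbitrary signature. Nor do we treat quotients having no compact
leaf with finite holonomy, or manifolds not covered by a model.

Section~\ref{pr} lists the facts we need about affine groups, and
Section~\ref{mo} describes the models and their fibre-preserving isometries.
After proving Theorem~\ref{geod} in Section~\ref{pb}, we show in
Section~\ref{gs} how a space of geodesic vector fields forces a closed surface
to be a torus. Section~\ref{cq} constructs the fibration by leaves, and
Section~\ref{pa} combines these steps.

\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
\section{Preliminaries}\label{pr}
All manifolds are connected, and manifolds and mappings are of class $C^\infty$.
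A group of affine transformations of an affine space is \emph{crystallographic}
if it acts properly discontinuously with a compact quotient. We use three
published results.
\begin{enumerate}
\item[(I)] A virtually solvable crystallographic group of $\R^m$ is virtually
polycyclic, of Hirsch length $m$, and the unipotent radical of its Zariski
closure acts simply transitively on $\R^m$. See \cite{milnor-77} and
\cite[Sect.~1]{fried-goldman}.
\item[(II)] The unipotent radical of the Zariski closure of a polycyclic linear
group has dimension at most the Hirsch length of the group
\cite[Lemma~4.36]{raghunathan}.
\item[(III)] A crystallographic group is virtually solvable if all simple
factors of a Levi subgroup of its Zariski closure have real rank at most one
\cite{tomanov-90,tomanov-16}.
\end{enumerate}
An algebraic homomorphism $r$ maps the unipotent radical of the Zariski closure
of a group $\Delta$ onto the corresponding unipotent radical for $r(\Delta)$.

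\begin{lemma}\label{proj}
Let $\pi:\hm\to\Sigma$ be a surjective submersion of a pseudo-Riemannian manifold
such that $\mathrm{Ker}\,d\pi$ is parallel, and suppose that the isometries $h$
with $\pi\circ h=\pi$ act transitively on every fibre. Then there is a unique
torsion-free connection $D$ on $\Sigma$ with
\begin{equation}\label{prj}
\pi_*(\nabla_XY)=D_{\pi_*X}\,\pi_*Y
\end{equation}
for all projectable vector fields $X,Y$. Isometries which permute the fibres
induce transformations of $\Sigma$ preserving $D$.
\end{lemma}
\begin{proof}
If $Y$ is vertical, so is $\nabla_XY$. If $X$ is vertical and $Y$ is projectable,
$\nabla_XY=\nabla_YX+[X,Y]$ is again vertical. Hence $d\pi(\nabla_XY)$, at any
given point, depends only on the fields $\pi_*X$ and $\pi_*Y$. An isometry $h$
with $\pi\circ h=\pi$ leaves these fields unchanged, so that $d\pi(\nabla_XY)$ is
constant along the fibres. Thus (\ref{prj}) defines $D$, and the other claims are
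immediate.
\end{proof}

\section{The rank-two model manifolds}\label{mo}
Fix a three-dimensional real vector space $E$, a pseudo-Euclidean space
$(V,\langle\,,\rangle)$ of dimension $n-4\ge0$, a simply connected surface
$\Sigma$, a symmetric $2$-tensor field $\tau$ on $\Sigma$, and an immersion
$x:\Sigma\to E\smallsetminus\{0\}$ transverse to the rays. In local coordinates
$y^j$, the equation
\begin{equation}\label{cen}
\partial_j\partial_kx=\Gamma_{jk}^l\,\partial_lx-\rho_{jk}\,x
\end{equation}
defines a projectively flat torsion-free connection on $\Sigma$, with Ricci
tensor $\rho$ and a parallel area form $\alpha$. Every such connection on
$\Sigma$ arises in this way \cite{nomizu-sasaki}.

Give $\fv=E\oplus E^*\oplus V$ the inner product with the quadratic form
$(e,\xi,v)\mapsto2\xi(e)+\langle v,v\rangle$, and set
\[
\hm=\{(y,\xi,v)\in\Sigma\times E^*\times V:\ 2\xi(x(y))+\langle v,v\rangle=0\}.
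\]
We write $\pi(y,\xi,v)=y$ and $\iota(y,\xi,v)=(x(y),\xi,v)\in\fv$. Let $\hg$ be
the $\iota$-pullback of the inner product of $\fv$, minus $2\pi^*\tau$. The
functions $y^j$, $p_j=\xi(\partial_jx)$ and $v$ serve as coordinates on $\hm$.
Differentiating the definition of $p_j$ and using (\ref{cen}), we get
\begin{equation}\label{met}
\hg=2\,(dp_j-p_l\Gamma_{jk}^l\,dy^k)\,dy^j-2\tau+\langle dv,dv\rangle
-\langle v,v\rangle\,\rho.
\end{equation}
This is the metric of Derdzinski and Roter \cite{dr-flat,dr-local}. They proved
that it is an ECS metric of rank two if $\rho$ is not parallel and
\begin{equation}\label{pde}
\mathrm{div}\,\mathrm{div}\,T+\rho_{jk}T^{jk}=\pm1,\qquad\text{where }
\tau_{jk}=\alpha_{jl}\alpha_{km}T^{lm},
\end{equation}
and that every rank-two ECS metric locally has the form
(\ref{met})--(\ref{pde}). We call $(\hm,\hg)$ a \emph{rank-two ECS model
manifold} when both conditions hold. Its Olszak distribution $\dz$ is spanned by
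the fields $\partial/\partial p_j$, and $\dzp=\mathrm{Ker}\,d\pi$.

By (\ref{met}), the coordinate fields of $p_j$ and $v$ are parallel along each
fibre $F_y=\pi^{-1}(y)$. So $F_y$ is an affine space of dimension $n-2$, and
\begin{equation}\label{aff}
\text{every isometry of $\hm$ maps fibres onto fibres by affine isomorphisms.}
\end{equation}

Let $H$ be the algebraic group of linear isometries of $\fv$ which fix $E^*$
pointwise. Its elements preserve the $E$ component of every vector. Hence $H$ acts
isometrically on $\hm$, with $y$ unchanged and $\iota$ equivariant. The action on
each fibre is given by an algebraic homomorphism $r_y:H\to\aff(F_y)$. As
$\iota(\hm)$ spans $\fv$, the kernels of all the $r_y$ have trivial intersection.
The action of $H$ on $(E^*\oplus V)/E^*$ defines a homomorphism
$H\to\mathrm O(V)$ with a unipotent kernel.

\begin{lemma}\label{iso}
The group $H$ acts transitively on every fibre, and it contains all isometries
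$\gamma$ of $\hm$ with $\pi\circ\gamma=\pi$.
\end{lemma}
\begin{proof}
For $z,z'\in F_y$, the vectors $\iota(z)$ and $\iota(z')$ are null, lie outside
$E^*$, and have the same inner products with $E^*$. By Witt's theorem some element
of $H$ sends the first to the second.

We may therefore assume that $\gamma$ fixes $z=(y,0,0)$. Let $\nu\in E^*$ equal $1$
on $x(y)$ and vanish on $dx(T_y\Sigma)$. Then $d\iota$ identifies $T_z\hm$ with
the orthogonal complement $\mathcal T$ of the nondegenerate plane spanned by $x(y)$
and $\nu$, and it identifies $\dz_z$ with $\mathcal T\cap E^*$. Since $d\gamma_z$
induces the identity on $T_z\hm/\dzp_z$, it preserves $\pi^*\tau$ and fixes $\dz_z$
pointwise. It is thus a linear isometry of $\mathcal T$. Extended by the identity
on $\mathcal T^\perp$, it fixes $E^*=\dz_z\oplus\R\nu$, and so becomes an element
of $H$. This element has the same $1$-jet at $z$ as $\gamma$, and hence equals
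$\gamma$.
\end{proof}

The next example shows that the hypotheses of Theorem~\ref{main} can be satisfied.

\begin{example}
Let $x(a,b)=(e^a,e^b,e^{-a-b})\in\R^3$, with the coordinate functionals
$\eta_1,\eta_2,\eta_3$, and let $v_1,v_2$ be an orthogonal basis of a
two-dimensional $V$. The surface is strictly convex and is not a quadric, so
$\rho$ is nondegenerate and not parallel \cite{nomizu-sasaki}. The diagonal group
$A\cong\R^2$ acts on it simply transitively. For $\tau=c\rho$, both terms in
(\ref{pde}) are constant by $A$-invariance. The first vanishes, as one sees by
integrating over a torus quotient, while the second is a nonzero multiple of $c$.
Thus (\ref{pde}) holds for some $c$.

The skew-adjoint operators $\eta_2\wedge\eta_3$, $\eta_1\wedge v_1$,
$\eta_3\wedge\eta_1$ and $\eta_2\wedge v_2$ commute, and their values on
$x(a,b)$ are linearly independent. They generate a unipotent group
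$U\cong\R^4$ in $H$. Since unipotent orbits are closed, $U$ is simply transitive
on every fibre. The group $A$ acts on these operators by the characters
$e^a,e^{-a},e^b,e^{-b}$. Hence $A\ltimes U\cong\mathrm{Sol}\times\mathrm{Sol}$ acts
on $\hm$ simply transitively by isometries, and a product of two lattices gives a
compact quotient whose leaves are $4$-tori.
\end{example}

\section{Proof of Theorem~\ref{geod}}\label{pb}
Let $\pi:U\times\Sigma\to\Sigma$ be the projection. The connection $D$ is provided
by Lemma~\ref{proj}. Denote by $\uu=\uu^1\supseteq\uu^2\supseteq\dots$ the lower
central series of the Lie algebra of $U$, and by $\omega$ the pullback to
$U\times\Sigma$ of the left-invariant Maurer--Cartan form. Since $\dz$ is null,
it is tangent to the orbits, and so $\omega$ is injective on $\dz$. As $\uu$ is
nilpotent,
\begin{equation}\label{lev}
\text{there is a largest $j$ such that $\omega(Z)\in\uu^j$ for all $Z\in\dz$.}
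\end{equation}

Let $\varphi\in\uu^*$ vanish on $\uu^{j+1}$, and define a vector field $Y$ by
$g(Y,\,\cdot\,)=\varphi\circ\omega$. Being $U$-invariant, $Y$ projects onto a vector
field $w_\varphi$ on $\Sigma$. For $Z\in\dz$, the Maurer--Cartan equation gives
\[
g(\nabla_YY,Z)-g(\nabla_ZY,Y)=d(\varphi\circ\omega)(Y,Z)
=-\varphi([\omega(Y),\omega(Z)])=0,
\]
because $[\uu,\uu^j]=\uu^{j+1}$. The function $g(Y,Y)$ is constant along the orbits,
so that $g(\nabla_ZY,Y)=0$. Therefore $\nabla_YY$ is orthogonal to $\dz$, that is,
vertical. By (\ref{prj}),
\[
D_{w_\varphi}w_\varphi=0.
\]
The fields $w_\varphi$ depend linearly on $\varphi$, and form a finite-dimensional
space $\wv$. We have $w_\varphi(y)=0$ exactly when $\varphi$ vanishes on
$\kk_y=\omega(\dz_{(1,y)})$. Consequently,
\begin{equation}\label{zer}
\text{the set of common zeros of $\wv$ is }\{y\in\Sigma:\kk_y\subseteq\uu^{j+1}\}.
\end{equation}
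By (\ref{lev}) this is a proper subset of $\Sigma$, and $\wv\ne\{0\}$.

To prove invariance we describe $\wv$ without using the product decomposition.
For $Z\in\dz_{(u,y)}$, let $a(Z)\in\uu$ be the element whose Killing field takes the
value $Z$ at $(u,y)$. Then $a(Z)=\mathrm{Ad}_u\,\omega(Z)$. Since
$\mathrm{Ad}_u$ preserves each $\uu^i$ and acts trivially on $\uu^j/\uu^{j+1}$, we
may replace $\omega$ by $a$ in (\ref{lev}), and $w_\varphi$ is characterized by
\[
g(Y',Z)=\varphi(a(Z))\quad\text{for all $Z\in\dz$ and all lifts $Y'$ of $w_\varphi$.}
\]
An isometry normalizing $U$ permutes the orbits, and hence preserves $\dz$. It
transforms $a$ by an automorphism of $\uu$, which preserves the lower central
series. It therefore leaves $\wv$ invariant. \qed

\section{Spaces of geodesic vector fields on surfaces}\label{gs}
In this section $\Sigma$ is a surface with a torsion-free connection, and $\wv$ is
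a vector space of vector fields on $\Sigma$, all of them geodesic. If $w\in\wv$ and
$c$ is a geodesic, the set of parameters at which $\dot c=w(c)$ is closed. It is also
open, by uniqueness of geodesics. Thus,
\begin{equation}\label{int}
\text{if $\dot c=w(c)$ at one parameter value, then $\dot c=w(c)$ at all of them.}
\end{equation}

\begin{lemma}\label{frame}
If $w_1,w_2\in\wv$ are linearly independent at one point, then they are linearly
independent at every point and form a basis of $\wv$.
\end{lemma}
\begin{proof}
Let $O$ be the open set on which they are independent, and $y$ a point of its
closure. A normal neighborhood of $y$ meets $O$ in a nonempty open set. Hence the
geodesics issuing from $y$ in some nonempty open set of directions reach $O$. At a
point of $O$, the velocity of such a geodesic equals the value of a constant linear
combination of $w_1$ and $w_2$. By (\ref{int}), the same is true at $y$. So the span
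of $w_1(y)$ and $w_2(y)$ contains an open set of directions, and $y\in O$. Since
$\Sigma$ is connected, $O=\Sigma$.

To prove the second claim, it suffices to show that any $w\in\wv$ vanishing at one
point is zero. For all constants $s,t$, the fields $w_1+sw$ and $w_2+tw$ are
independent at that point, and hence everywhere. At a point where $w=aw_1+bw_2$,
their determinant relative to $w_1,w_2$ is $1+sa+tb$. This is nonzero for all $s,t$
only if $a=b=0$.
\end{proof}

\begin{proposition}\label{torus}
Let a group $\Lambda$ act on $\Sigma$ freely and properly discontinuously, with a
closed orientable quotient. If $\wv$ is $\Lambda$-invariant and its set of common
zeros is nowhere dense, then $\Sigma/\Lambda$ is a torus.
\end{proposition}
\begin{proof}
Suppose first that $\wv$ spans the tangent plane at some point. By
Lemma~\ref{frame}, $\wv$ is the space of parallel sections of a flat connection in
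$T\Sigma$. This connection is $\Lambda$-invariant, and so descends to
$\Sigma/\Lambda$. By Milnor's theorem \cite{milnor-58}, the torus is the only closed
orientable surface whose tangent bundle admits a flat connection.

Otherwise $\wv$ spans a $\Lambda$-invariant line field $\mathcal L$ on a dense open
set $O$. By (\ref{int}), a nonconstant geodesic tangent to $\mathcal L$ at one point
stays in $O$ and remains tangent to $\mathcal L$. Two such geodesics therefore cannot
meet transversally.

It follows that $\mathcal L$ has a limit at every point $y\in\Sigma$. In fact,
suppose that two sequences in $O$ converge to $y$ and give different limit lines.
The corresponding geodesics converge, in the $C^1$ sense, to two geodesic segments
crossing transversally at $y$. As transversal intersections are stable, geodesics
from the two sequences eventually cross as well, which is impossible. Hence
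$\mathcal L$ extends to a continuous $\Lambda$-invariant line field on $\Sigma$,
and $\Sigma/\Lambda$ has Euler characteristic zero.
\end{proof}

The last paragraph is the standard continuity argument for geodesic laminations of
codimension one; compare \cite{zeghib}.

\section{Compact quotients}\label{cq}
From now on $(\hm,\hg)$ is a rank-two ECS model manifold, and $M=\hm/\Gamma$ is
compact, for a group $\Gamma$ of isometries acting freely and properly
discontinuously. By (\ref{aff}) and Lemmas~\ref{proj} and~\ref{iso}, $\Gamma$ acts on
$\Sigma$ preserving the projected connection, and the kernel of this action is
\[
\Delta=\Gamma\cap H.
\]
An element of $\Gamma$ acting trivially on a nonempty open subset of $\Sigma$ lies
in $\Delta$, since it preserves a connection. Writing $\Gamma_y$ for the stabilizer
of $y\in\Sigma$, we thus see that the leaves of $\dzp$ in $M$ are the manifolds
$F_y/\Gamma_y$, and that their holonomy groups are $\Gamma_y/\Delta$.

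\begin{lemma}\label{sard}
If the model is generic, $\dzp$ has a compact leaf with trivial holonomy.
\end{lemma}
\begin{proof}
Let $f:\hm\to\R^2$ be as in the definition of genericity. It descends to $M$, and
is constant along the leaves by Lemma~\ref{iso}. Its image has interior points, and
so contains a regular value, by Sard's theorem. The components of the corresponding
level set in $M$ are compact leaves. Near each of them the foliation is defined by
the submersion $f$, which makes the holonomy trivial.
\end{proof}

\begin{lemma}\label{fibr}
Suppose that $\dzp$ has a compact leaf with finite holonomy. Then $\Delta$ acts as a
crystallographic group on every fibre. Moreover, $\Gamma$ has a finite-index subgroup
$\Gamma'\supseteq\Delta$ such that $\Lambda=\Gamma'/\Delta$ acts on $\Sigma$ freely and
properly discontinuously, $\Sigma/\Lambda$ is a closed orientable surface, and $\pi$
induces a bundle projection $\hm/\Gamma'\to\Sigma/\Lambda$.
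\end{lemma}
\begin{proof}
The manifolds $F_y/\Delta$ are aspherical, of dimension $n-2$, and have the same
fundamental group. One of them is compact by hypothesis. Since compactness is
detected by the homology group $H_{n-2}(\,\cdot\,,\mathbb Z_2)$, all of them are compact.

Thus $\hm/\Delta\to\Sigma$ is a submersion with compact connected fibres, and hence
a proper bundle projection. The group $\Gamma/\Delta$ acts properly discontinuously
and cocompactly on $\hm/\Delta$, and therefore on $\Sigma$. The quotient is a compact
good $2$-orbifold. Every such orbifold is finitely covered by a closed orientable
surface \cite[Theorem~2.5]{scott}, which gives $\Gamma'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pa}
We keep the notation of Section~\ref{cq} and assume the hypotheses of
Theorem~\ref{main}. Then $\Delta$ is virtually solvable, and Lemma~\ref{fibr}
applies. Let $U$ be the unipotent radical of the Zariski closure of $\Delta$ in $H$.

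\begin{lemma}\label{hull}
The group $U$ acts simply transitively on every fibre and is normalized by $\Gamma$.
\end{lemma}
\begin{proof}
By (I), $\Delta$ is virtually polycyclic of Hirsch length $n-2$, and $r_y(U)$ is
transitive on $F_y$ for each $y$. By (II), $\dim U\le n-2$. The orbit mappings
$U\to F_y$ are thus coverings, and hence diffeomorphisms.

Let $\gamma\in\Gamma$. By Lemma~\ref{iso}, $\gamma$ normalizes $H$. For a finite set
$S\subseteq\Sigma$, let $r_S$ be the product of the homomorphisms $r_y$ with $y\in S$.
The kernels of the $r_y$ are Zariski closed and have trivial intersection, so we may
choose $S$ with $r_{\gamma S}$ injective. By (\ref{aff}), conjugation by $\gamma$ is
an algebraic isomorphism
\[
\prod_{y\in S}\aff(F_y)\longrightarrow\prod_{y\in\gamma S}\aff(F_y),
\]
which sends $r_S(h)$ to $r_{\gamma S}(\gamma h\gamma^{-1})$ for $h\in H$. It maps
$r_S(\Delta)$ onto $r_{\gamma S}(\Delta)$. Passing to the unipotent radicals of the
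Zariski closures, we see that it maps $r_S(U)$ onto $r_{\gamma S}(U)$. Injectivity of
$r_{\gamma S}$ now gives $\gamma U\gamma^{-1}=U$.
\end{proof}

By Lemma~\ref{hull}, the mapping $(u,y)\mapsto u\cdot(y,0,0)$ identifies
$U\times\Sigma$ with $\hm$, and the hypotheses of Theorem~\ref{geod} hold. Let $\wv$
be the space of geodesic vector fields constructed in its proof. It is
$\Gamma$-invariant.

\begin{lemma}\label{dense}
The set of common zeros of $\wv$ is nowhere dense in $\Sigma$.
\end{lemma}
\begin{proof}
The ray through $x(y)$ defines a local diffeomorphism of $\Sigma$ into the sphere of
rays in $E$. We give $\Sigma$ the pullback of the real-analytic structure of this
sphere. (The metric itself need not be analytic.)

The Killing field of $X\in\uu$ takes at $(y,0,0)$ a value which $d\iota$ sends to
$Xx(y)\in E^*\oplus V$. This value lies in $\dz$ exactly when its $V$ component is
zero. In the notation of (\ref{zer}), we thus have
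\[
\kk_y=\{X\in\uu:\ \mathrm{pr}_V\,Xx(y)=0\}.
\]
This is the kernel of an operator which depends linearly on $x(y)$. It depends only
on the ray through $x(y)$, and it always has dimension two. Hence $y\mapsto\kk_y$ is
a real-analytic mapping into the Grassmannian of planes in $\uu$. The set (\ref{zer})
is therefore a proper real-analytic subset of the connected surface $\Sigma$.
\end{proof}

Proposition~\ref{torus} now shows that the surface $\Sigma/\Lambda$ of
Lemma~\ref{fibr} is a torus. So the finite covering $\hm/\Gamma'$ of $M$ is a bundle
over $T^2$ with the leaves $F_y/\Delta$ as fibres. Composing with a projection
$T^2\to S^1$ makes it a bundle over the circle. The group $\Gamma'$ is an extension of
$\mathbb Z^2$ by the virtually polycyclic group $\Delta$, and hence $\Gamma$ is
virtually polycyclic. Finally, $\Sigma$ is diffeomorphic to $\R^2$, and
$\hm\cong U\times\Sigma$ to $\R^n$. This proves Theorem~\ref{main}. \qed

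\begin{proof}[Proof of Corollary~\ref{low}]
By Lemmas~\ref{sard} and~\ref{fibr}, some compact leaf has trivial holonomy, and its
fundamental group $\Delta$ is crystallographic. According to (\ref{met}), the index of
$\hg$ exceeds that of $V$ by two. Thus $V$ has index at most one, or dimension at most
four. In either case every simple subalgebra of $\mathfrak{so}(V)$ has real rank at most
one, since $\mathfrak{so}(2,2)\cong\mathfrak{sl}_2(\R)\oplus\mathfrak{sl}_2(\R)$. As the
kernel of $H\to\mathrm O(V)$ is unipotent, (III) shows that $\Delta$ is virtually
solvable, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
In arbitrary signature the same argument gives an alternative. A compact quotient of a
generic rank-two ECS model of dimension $n$ either satisfies the conclusions of
Theorem~\ref{main}, or has a leaf which is a counterexample to Auslander's conjecture
in dimension $n-2$.
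\end{remark}

\begin{thebibliography}{99}

\bibitem{auslander}L. Auslander, \emph{The structure of complete locally affine
manifolds}, Topology \textbf{3} (1964), suppl.~1, 131--139.

\bibitem{dr-flat}A. Derdzinski and W. Roter, \emph{Projectively flat surfaces, null
parallel distributions, and conformally symmetric manifolds}, Tohoku Math. J.
\textbf{59} (2007), 565--602.

\bibitem{dr-local}A. Derdzinski and W. Roter, \emph{The local structure of conformally
symmetric manifolds}, Bull. Belg. Math. Soc. \textbf{16} (2009), 117--128.

\bibitem{dr-compact}A. Derdzinski and W. Roter, \emph{Compact pseudo-Riemannian
manifolds with parallel Weyl tensor}, Ann. Global Anal. Geom. \textbf{37} (2010),
73--90.

\bibitem{dt-new}A. Derdzinski and I. Terek, \emph{New examples of compact
Weyl-parallel manifolds}, Monatsh. Math. \textbf{203} (2024), 859--871.

\bibitem{dt-top}A. Derdzinski and I. Terek, \emph{The topology of compact rank-one ECS
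manifolds}, Proc. Edinb. Math. Soc. \textbf{66} (2023), 789--809.

\bibitem{dt-dil}A. Derdzinski and I. Terek, \emph{Rank-one ECS manifolds of dilational
type}, Port. Math. \textbf{81} (2024).

\bibitem{dt-met}A. Derdzinski and I. Terek, \emph{The metric structure of compact
rank-one ECS manifolds}, Ann. Global Anal. Geom. \textbf{64} (2023); arXiv:2304.10388.

\bibitem{dt-hom}A. Derdzinski and I. Terek, \emph{Compact locally homogeneous manifolds
with parallel Weyl tensor}, Adv. Geom. \textbf{24} (2024); arXiv:2306.01600.

\bibitem{fried-goldman}D. Fried and W. M. Goldman, \emph{Three-dimensional affine
crystallographic groups}, Adv. Math. \textbf{47} (1983), 1--49.

\bibitem{milnor-58}J. Milnor, \emph{On the existence of a connection with curvature
zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{milnor-77}J. Milnor, \emph{On fundamental groups of complete affinely flat
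manifolds}, Adv. Math. \textbf{25} (1977), 178--187.

\bibitem{nomizu-sasaki}K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry},
Cambridge University Press, 1994.

\bibitem{olszak}Z. Olszak, \emph{On conformally recurrent manifolds, I: Special
distributions}, Zesz. Nauk. Politech. \'Sl., Mat.-Fiz. \textbf{68} (1993), 213--225.

\bibitem{raghunathan}M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups},
Springer, 1972.

\bibitem{scott}P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math.
Soc. \textbf{15} (1983), 401--487.

\bibitem{terek}I. Terek, \emph{Compact plane waves with parallel Weyl curvature},
arXiv:2407.07261.

\bibitem{tomanov-90}G. Tomanov, \emph{The virtual solvability of the fundamental group
of a generalized Lorentz space form}, J. Differential Geom. \textbf{32} (1990),
539--547.

\bibitem{tomanov-16}G. Tomanov, \emph{Properly discontinuous group actions on affine
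homogeneous spaces}, Proc. Steklov Inst. Math. \textbf{292} (2016), 260--271.

\bibitem{zeghib}A. Zeghib, \emph{Geodesic foliations in Lorentz $3$-manifolds},
Comment. Math. Helv. \textbf{74} (1999), 1--21.

\end{thebibliography}
\end{document}
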